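\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\reg{\operatorname{reg}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Ext{\operatorname{Ext}}
\def\ord{\operatorname{ord}}
\def\Div{\operatorname{div}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[Normal arithmetically Gorenstein models]{Normal arithmetically Gorenstein models of algebraic varieties}
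\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective variety need not have an arithmetic Macaulayfication, because the cohomology of its structure sheaf may survive every blow-up. We show that no obstruction remains if divisors may also be contracted. Over an algebraically closed field of any characteristic, every variety of dimension at least two is birational to a normal, arithmetically Gorenstein, canonically embedded variety whose ideal has a Gr\"obner basis of quadrics. More precisely, every normal Cohen-Macaulay affine variety of dimension at least two can be embedded so that its projective closure is normal and arithmetically Cohen-Macaulay, and the closure can be made arithmetically Gorenstein if and only if the canonical module is trivial. The proof uses neither resolution of singularities nor Macaulayfication. In characteristic zero we show that the result is optimal in two respects. A smooth projective variety $X$ has an arithmetically Gorenstein model which is regular in codimension $m$, $1 \le m < \dim X$, if and only if $H^i(X,\O_X) = 0$ for $0 < i < m$. Moreover, for every $N$ there are surfaces with no projectively normal model in $\PP^N$. This extends a recent theorem of Chen, Lazarsfeld and Moretti on normal surfaces in $\PP^3$ and confirms their expectation for complete intersections.
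\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

\noindent Let $X$ be a variety of dimension $d$ over an algebraically closed field $k$. By a {\it model} of $X$ we mean a closed subvariety $Y \subset \PP^N$ which is birational to $X$. Two classical constructions give models with a good homogeneous coordinate ring. Normalization followed by a Veronese embedding gives a normal ring, which is usually not Cohen-Macaulay. Projection to a hypersurface gives a Gorenstein ring, which is usually not normal. The problem treated here is whether a single model can have both properties.

The local theory is well developed. After work of Faltings \cite{fa} and Brodmann \cite{br}, Kawasaki \cite{ka1, ka2} proved the existence of Macaulayfications and of Cohen-Macaulay Rees algebras; see \cite{ce} for a refinement, and the recent preprint \cite{mb} on normal Macaulayfication. The global theory has concentrated on arithmetic Macaulayfications, that is, on arithmetically Cohen-Macaulay models $Y$ with a birational morphism $Y \to X$. If $X = \Proj R$ and $Y$ is the blow-up along an ideal $I$ generated in degrees at most $d(I)$, the relevant coordinate rings are the algebras $k[(I^e)_c]$ with $c > d(I)e$ \cite{che}. H\`a and Trung \cite{ht} showed that if one of them is Cohen-Macaulay, then so are all those in an explicit linear range of $(c,e)$. But this requires $H^i(Y,\O_Y) = 0$ for $0 < i < d$. For smooth $X$ in characteristic zero it forces the same vanishing on $X$ \cite{cha}. Thus an irregular surface, for instance, has no arithmetic Macaulayfication.

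If no morphism is required, the best one could hope for is a normal hypersurface model. Whether every complex surface has one was a folk problem, which Chen, Lazarsfeld and Moretti \cite{clm} have recently answered in the negative.

The first part of this paper shows that normal arithmetically Gorenstein models nevertheless always exist. In any characteristic, every variety of dimension $d \ge 2$ has a model $Y \subset \PP^N$ with the following properties (Corollary \ref{birational}):
\begin{itemize}
\item the homogeneous coordinate ring of $Y$ is normal and Gorenstein,
\item $\omega_Y \cong \O_Y(1)$,
\item the ideal of $Y$ has a Gr\"obner basis of quadrics.
\end{itemize}
For curves the first two properties single out the non-hyperelliptic curves of genus at least three. From dimension two on, they impose no condition on the function field. In the notation of \cite{ht}, the coordinate ring of $Y$ and its Veronese subrings are the algebras $k[(I^e)_c]$ on the boundary line $c = d(I)e$, for a suitable ideal $I$ (Corollary \ref{boundary}).

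We can also prescribe the affine part of the model. Let $B$ be a finitely generated domain over $k$ of dimension at least two. Then $B \cong T/(t-1)$ for a normal Cohen-Macaulay standard graded domain $T$ and a linear form $t$ if and only if $B$ is normal and Cohen-Macaulay (Theorem \ref{CM}). One can take $T$ Gorenstein if and only if, in addition, $\omega_B \cong B$ (Theorem \ref{Gorenstein}).

The second part of the paper determines, in characteristic zero, how far these results can be improved. One may ask for a smaller singular locus. For $X$ smooth and projective and $1 \le m < d$, the following conditions turn out to be equivalent (Theorem \ref{singular}):
\begin{itemize}
\item $X$ has an arithmetically Cohen-Macaulay model which is regular in codimension $m$,
\item $X$ has an arithmetically Gorenstein model which is regular in codimension $m$,
\item $H^i(X,\O_X) = 0$ for $0 < i < m$.
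\end{itemize}
The equivalence of the first and the last condition for $m = d$ is the known criterion for smooth models \cite{cha, ht}. One may also ask for a small ambient space. We show that for every $N$ there is a curve which is not dominated by any projectively normal variety in $\PP^N$ (Theorem \ref{unbounded}). So no bound on $N$ in terms of $d$ is possible. In particular, there are surfaces which are not birational to any normal complete intersection in a given projective space, as was expected in \cite[Remark 2.3]{clm}.

The construction is short. We add $d-1$ general functions $f_1,\dots,f_{d-1}$ of high degree to the coordinates of $\Spec B$, declare them to have degree one, and normalize the resulting graded ring. We then show that this ring is a flat deformation of the section ring of the curve $f_1 = \cdots = f_{d-1} = 0$. The latter is normal of dimension two, hence Cohen-Macaulay. Flatness holds because a power of $t$ which does not depend on the degree of the $f_i$ lies in the conductor of the curve. Several ingredients are familiar. Equations of the form $f = zg$ define affine modifications \cite{kz}, graded deformations of cones go back to Pinkham \cite{pi}, and uniform annihilators of local cohomology \cite{sch} underlie the work of Faltings and Kawasaki. To control the canonical class we use the congruence behind Watanabe's criterion for Gorenstein section rings \cite{wa}. The proof of Theorem \ref{unbounded} starts from an idea recorded in \cite[Remark 2.2]{clm} and attributed there to Ottem.

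Section 1 contains the deformation argument. Section 2 proves the existence theorems. Section 3 studies the singular locus and the embedding dimension of the models.

Varieties are always integral. Our references for standard facts are \cite{bh, gw, har}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Homogenizations}

\noindent Let $B$ be a finitely generated domain over $k$ of dimension $d \ge 2$, and put $U = \Spec B$. A {\it homogenization} of $B$ is a finitely generated graded $k$-subalgebra $T$ of $B[t]$, where $\deg t = 1$, such that
$$T_0 = k, \qquad t \in T, \qquad T[t^{-1}] = B[t,t^{-1}].$$
Then $\dim T = d+1$, $B \cong T/(t-1)$, and $U$ is the complement of $V(t)$ in $\Proj T$. The standard graded homogenizations are the coordinate rings of the projective closures of $U$ under its closed embeddings into affine spaces.

A Veronese subring $T^{(q)}$ is again a homogenization, with $t^q$ in place of $t$. It is normal, or Cohen-Macaulay, if $T$ is. If $T$ is Gorenstein and $q$ divides the $a$-invariant $a(T)$, then $T^{(q)}$ is Gorenstein with $a$-invariant $a(T)/q$ \cite{gw}.

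We call a finitely generated positively graded $k$-algebra $T$ {\it almost standard} if the ideal $T_nT$ is $T_+$-primary for all $n \gg 0$. In this case every relevant prime misses an element of $T_n$ and an element of $T_{n+1}$, whose quotient is locally a unit of degree one. Hence $\Spec T \setminus \{T_+\} \to \Proj T$ is a $\GG_m$-torsor. In particular, for $m < \dim T$, the ring $T$ satisfies Serre's condition $(R_m)$ if and only if $\Proj T$ does.

For the rest of this section $B$ is normal. A {\it completion} of $U$ is a pair $(X,D)$, where $X$ is a normal projective variety containing $U$ as an open subset, and $D$ is an effective integral Weil divisor with support $X \setminus U$ such that some multiple of $D$ is an ample Cartier divisor. Normalizing a projective closure of $U$, we see that there are completions with $D$ very ample. Every completion gives a normal homogenization
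$$R = \bigoplus_{n \ge 0} H^0(X,\O_X(nD))t^n.$$
For a coherent sheaf $\F$ on $X$ we consider the graded $R$-modules
$$H^j_*(\F) = \bigoplus_{n \in \ZZ} H^j(X,\F \otimes \O_X(nD)).$$

\begin{Lemma} \label{annihilator}
If $B$ is Cohen-Macaulay, then some power of $t$ annihilates $H^j_*(\O_X)$ for $j = 1,\dots,d-1$.
\end{Lemma}

\begin{proof}
We have $X = \Proj R$ and $\widetilde{R(n)} = \O_X(nD)$, so that $H^j_*(\O_X) \cong H^{j+1}_{R_+}(R)$ for $j \ge 1$ (see \cite{wa}). Write $R$ as a quotient of a positively graded polynomial ring $P$ in $N$ variables. By local duality, $H^{j+1}_{R_+}(R)$ has the same annihilator as the finitely generated module $\Ext_P^{N-j-1}(R,P)$. The ring $R[t^{-1}] = B[t,t^{-1}]$ is Cohen-Macaulay of codimension $N-d-1$. Hence this module vanishes after inverting $t$ if $j < d$.
\end{proof}

Fix an integer $s$ with $1 \le s \le d-1$. Let $P_1,\dots,P_s$ be Cartier divisors on $X$ supported on $D$, and let $f_i \in H^0(X,\O_X(P_i)) \subset B$. Let $F \subset X$ be the common zero scheme of the sections $f_i$. We say that $f_1,\dots,f_s$ is an {\it admissible sequence} if $F$ is a smooth variety of dimension $d-s$ which lies in the smooth locus $X_{\reg}$ and does not lie in $D$. By Bertini's theorem, general sections of very ample $P_i$ form an admissible sequence if $X$ is smooth or if $s = d-1$. For an admissible sequence put
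$$S = \bigoplus_{n \in \ZZ} H^0(F,\O_F(nD)).$$
This is the section ring of an ample line bundle on $F$. It is an almost standard normal domain of dimension $d-s+1$ with $S_0 = k$ and $S_n = 0$ for $n<0$, and it is finite over $R$. The restriction map $R \to S$ is in general not surjective, but its cokernel is easy to control. For $J \subseteq \{1,\dots,s\}$ write $P_J = \sum_{i \in J}P_i$.

\begin{Lemma} \label{conductor}
Let $f_1,\dots,f_s$ be an admissible sequence. Assume that $t^{c_0}$ annihilates $H^{|J|}_*(\O_X(-P_J))$ for every non-empty $J$. Then $t^{sc_0}S$ is contained in the image of $R$.
\end{Lemma}

\begin{proof}
The Koszul complex of the $f_i$, with terms $\K_j = \bigoplus_{|J| = j}\O_X(-P_J)$, is a resolution of $\O_F$. Let $\M_j$ be the image of $\K_j$ in $\K_{j-1}$, so that $\M_1$ is the ideal sheaf of $F$ and $\M_{s+1} = 0$. The sequences
$$0 \to \M_1 \to \O_X \to \O_F \to 0, \qquad 0 \to \M_{j+1} \to \K_j \to \M_j \to 0$$
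stay exact after tensoring with $\O_X(nD)$, because this sheaf is invertible near $F$ and the sequences split locally away from $F$. So we have exact sequences
$$H^j_*(\K_j) \to H^j_*(\M_j) \to H^{j+1}_*(\M_{j+1}).$$
By descending induction, $t^{(s-j+1)c_0}$ annihilates $H^j_*(\M_j)$. The cokernel of $R \to S$ is a submodule of $H^1_*(\M_1)$.
\end{proof}

The exponent $sc_0$ does not change if Cartier multiples of $D$ are added to the $P_i$. We may therefore make the $P_i$ large compared with it. This is the situation of the next result, on which all our constructions rest.

\begin{Theorem} \label{deformation}
Let $f_1,\dots,f_s$ be an admissible sequence. Assume that there is an integer $c \ge 2$ such that $t^cS$ is contained in the image of $R$ and $P_i \ge (c+1)D$ for all $i$. Put $z_i = f_it \in B[t]$, and let $T$ be the normalization of $R[z_1,\dots,z_s]$. Then\par
{\rm (i)} $T$ is an almost standard homogenization of $B$,\par
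{\rm (ii)} $z_1,\dots,z_s$ is a regular sequence on $T$, and $T/(z_1,\dots,z_s) \cong S$,\par
{\rm (iii)} if $X$ is smooth, then $T$ satisfies $(R_{d-s})$.
\end{Theorem}

\begin{proof}
We shall define a ring $T$ geometrically, and identify it with the normalization afterwards.

On the open set $X^\circ = X_{\reg} \cup U$ the divisor $D$ is Cartier. Let $p: V \to X^\circ$ be the total space of $\O(D)^{\oplus s}$, and let $z_1,\dots,z_s$ be the tautological sections of $p^*\O(D)$. Let $g_i$ be the section of $\O(P_i - D)$ given by the rational function $1$. It has no zeros on $U$, and it vanishes on the subscheme $cD$. Let $Z \subset V$ be defined by the equations
$$f_i = z_ig_i, \qquad i = 1,\dots,s,$$
and let $D_Z$ be the pull-back of $D$ to $Z$. The map $Z \to X^\circ$ is an isomorphism over $U$. Since the $g_i$ vanish on $cD$, we have an equality of subschemes of $V$,
\begin{equation} \label{infinity}
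Z \cap p^{-1}(cD) = p^{-1}(F \cap cD).
\end{equation}
This scheme has dimension $(d-s-1)+s = d-1$. At each of its closed points the $g_i$ vanish to order at least two, so the equations of $Z$ have the same differentials as the equations of $p^{-1}(F)$. Hence $Z$ is smooth of dimension $d$ at these points. It follows that $U$ is dense in $Z$ and that $Z$ is a normal variety. Put
$$T = \bigoplus_{n \in \ZZ} H^0(Z,\O_Z(nD_Z))t^n \subset B[t,t^{-1}].$$
This is the ring of regular functions on a $\GG_m$-torsor over $Z$, so it is an integrally closed domain. It contains $R$. It also contains the sections $z_i$, which are the elements $f_it$.

The zero scheme of $z_1,\dots,z_s$ on $Z$ is the copy of $F$ in the zero section of $V$. We claim that the restriction map $T \to S$ is surjective. Let $u \in S_n$. By assumption, $t^cu$ is the restriction of an element $r \in R_{n+c}$. Then $r$, as a section of $\O((n+c)D)$, vanishes on the subscheme $F \cap cD$. By (\ref{infinity}), its pull-back to $Z$ vanishes on the divisor $cD_Z$. Thus $r/t^c \in T_n$. This element restricts to $u$ because $t$ is a non-zerodivisor on $S$. The claim is proved.

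Let $\J$ be the ideal sheaf of $F$ in $Z$. Along $F$ the variety $Z$ is smooth, and the $s$ sections $z_i$ cut out $F$ in codimension $s$. Therefore
$$\J^j/\J^{j+1} = \bigoplus_{|\alpha| = j}\O_F(-jD)z^\alpha.$$
Filter $T_n$ by the subspaces $T_n^j = H^0(Z,\J^j(nD_Z))t^n$, $j \ge 0$. We obtain injective maps
$$T_n^j/T_n^{j+1} \longrightarrow \bigoplus_{|\alpha| = j}S_{n-j}z^\alpha,$$
which are surjective by the claim. The right-hand side is zero for $j > n$. Moreover, $\bigcap_jT_n^j = 0$ by Krull's intersection theorem, since $Z$ is integral. So $T_n^j = 0$ for $j > n$. Consequently the $z_i$ are algebraically independent, and homogeneous lifts of a homogeneous $k$-basis of $S$ form a basis of $T$ over $k[z_1,\dots,z_s]$. This shows that $T_n = 0$ for $n < 0$, that $T_0 = k$, and that (ii) holds.

Since $S$ is finite over $R$, the graded Nakayama lemma shows that $T$ is finite over $R[z_1,\dots,z_s]$. Hence $T$ is the normalization of this ring, and it is a homogenization of $B$. The ideal $T_nT$ contains the $z_i^n$ and maps onto $S_nS$, so it is $T_+$-primary for $n \gg 0$. This proves (i).

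Finally, let $X$ be smooth. Then $X^\circ = X$, and $Z$ is smooth and affine over $X$. For a non-zero homogeneous element $h \in R_+$, the open set $Z_h$ where $h$ does not vanish is affine, and $\Spec T[h^{-1}]$ is a $\GG_m$-torsor over $Z_h$. So $T$ is regular outside $V(R_+T)$. As $T/(R_+,z_1,\dots,z_s) \cong S/R_+S$ has finite length, $\dim T/R_+T \le s$. Hence the singular locus of $T$ has codimension at least $d+1-s$.
\end{proof}

By (ii), the ring $T$ is Cohen-Macaulay, or Gorenstein, if and only if $S$ is. Recall from \cite{gw} that $S$ is Cohen-Macaulay if and only if
\begin{equation} \label{acm}
H^i(F,\O_F(nD)) = 0 \quad \text{for } 0 < i < \dim F \text{ and all } n \in \ZZ,
\end{equation}
and that in this case $S$ is Gorenstein if $\omega_F \cong \O_F(bD)$ for some integer $b$. Condition (\ref{acm}) is empty if $F$ is a curve.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Arithmetically Gorenstein models}

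\noindent Let $B$ be a finitely generated domain over $k$ of dimension $d \ge 2$, and put $U = \Spec B$. If a homogenization $T$ is normal or Cohen-Macaulay, then so is $T[t^{-1}] = B[t,t^{-1}]$, and hence so is $B$. If $T$ is Gorenstein, then $\omega_T$ is free, and hence so is $\omega_B \cong \omega_T/(t-1)\omega_T$. We shall see that these necessary conditions are sufficient. The Cohen-Macaulay case follows at once from Section 1.

\begin{Theorem} \label{CM}
Let $B$ be a finitely generated domain over $k$ of dimension $d \ge 2$. Then $B$ has a standard graded homogenization which is normal and Cohen-Macaulay if and only if $B$ is normal and Cohen-Macaulay.
\end{Theorem}

\begin{proof}
Assume that $B$ is normal and Cohen-Macaulay, and let $(X,D)$ be any completion of $U$. By Lemma \ref{annihilator} there is $c_0 \ge 2$ such that $t^{c_0}H^j_*(\O_X) = 0$ for $0 < j < d$. Put $s = d-1$ and $c = sc_0$. Choose $e > c$ such that $eD$ is a very ample Cartier divisor, put $P_1 = \cdots = P_s = eD$, and take general sections $f_1,\dots,f_s$. They form an admissible sequence, and $F$ is a curve. Each module $H^j_*(\O_X(-P_J))$ is a shift of $H^j_*(\O_X)$. So Lemma \ref{conductor} shows that the assumptions of Theorem \ref{deformation} are satisfied. We obtain a normal homogenization $T$ which is Cohen-Macaulay because $S$ is. A suitable Veronese subring of $T$ is standard graded.
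\end{proof}

If a canonical divisor of $X$ is an integral multiple of $D$, the ring $T$ in this proof is Gorenstein by adjunction. We now show that such a completion exists whenever it can. The integers $q_j$ and $r_j$ below are chosen as in Watanabe's criterion \cite{wa}, although the divisor $\Delta$ which they define need not be $\mathbb Q$-Cartier.

\begin{Proposition} \label{canonical}
Assume that $B$ is normal and $\omega_B \cong B$. Then $U$ has a completion $(Y,E)$ such that $aE$ is a canonical divisor of $Y$ for some integer $a$.
\end{Proposition}

\begin{proof}
Let $\eta$ be a rational $d$-form whose divisor on $U$ is zero. Let $(X,H)$ be a completion with $H$ very ample, and let $H_1,\dots,H_l$ be the components of $X \setminus U$. Write
$$H = \sum m_jH_j, \qquad K = \Div_X(\eta) = \sum k_jH_j,$$
and put $s = d-1$. Choose $n_0 \ge 1$ such that the sheaves $\O_X(K+n_0H)$ and $\O_X(H_j+n_0H)$ are globally generated. Choose $n \ge 2$ such that $sn \ge (l+1)n_0$ and
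$$\kappa_j := k_j + 1 + snm_j \ge 2 \quad \text{for all } j.$$
Let $b$ be a prime number larger than all $\kappa_j$. Then there are positive integers $q_j, r_j$ with
\begin{equation} \label{congruence}
q_j\kappa_j - 1 = br_j.
\end{equation}
The fraction $\delta_j = r_j/q_j$ is in lowest terms, and $0 < \delta_j < 1$. Put $\Delta = \sum\delta_jH_j$. Then $\Delta \le H$, and
$$b\Delta = K + snH + \sum_j (1-1/q_j)H_j$$
is a non-negative rational combination of $H$, $K+n_0H$ and the $H_j+n_0H$. Hence we can find a positive integer $q$ such that $q\Delta$ is integral, $q\Delta \ge H$, and the space
$$L = H^0(X,\O_X(q\Delta)) \subset B$$
generates $\O_X(q\Delta)$ on $X_{\reg}$. Note that $L$ contains $1$ and generates the algebra $B$.

Let $f_1,\dots,f_s \in H^0(X,\O_X(nH))$ be general sections. By Bertini's theorem, their common zeros on $X \setminus U$ form a finite set $\Gamma \subset X_{\reg}$ with the following property. Each $x \in \Gamma$ lies on only one $H_j$, and if $u$ is a local equation of $H_j$ at $x$, then
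$$u, \quad \varphi_1 = f_1u^{nm_j},\ \dots,\ \varphi_s = f_su^{nm_j}$$
is a regular system of parameters of $\O_{X,x}$.

Put $L' = L + kf_1^q + \cdots + kf_s^q$, and let $Y$ be the normalization of the closure of $U$ under the projective embedding given by $L'$. Then $Y \setminus U$ is the support of an ample Cartier divisor $A$, the pull-back of the hyperplane at infinity. Let $G$ be a component of $A$, and let $v$ be its valuation, with value group $\ZZ$. We write $v(L)$ and $v(L')$ for the least values of $v$ on these spaces. The coefficient of $G$ in $A$ is $-v(L') > 0$. We are going to determine $v$.

The image of $G$ in the projective space has dimension $s$. If $v(L) > v(L')$, it would lie in the linear subspace where all coordinates from $L$ vanish, which has dimension at most $s-1$. So $v(L) = v(L')$. The centre of $v$ on $X$ lies in $X \setminus U$. Let $h$ be a local equation of $H$ at the centre. Since $\Delta \le H$, we get
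$$v(f_i) \ge v(L)/q \ge -v(h) > -nv(h).$$
Thus all the sections $f_i$ vanish at the centre, which is therefore a point $x \in \Gamma$. Let $j$, $u$ and $\varphi_i$ be as above.

As $L$ generates $\O_X(q\Delta)$ at $x$, we have $v(L) = -q\delta_jv(u)$, and the elements of $u^{q\delta_j}L$ have their residues in $k$. Since the image of $G$ has dimension $s$, the $s$ elements
$$u^{q\delta_j}f_i^q = \varphi_i^q\,u^{q\delta_j - qnm_j}$$
must have value zero and algebraically independent residues. In particular, the values of $u,\varphi_1,\dots,\varphi_s$ are proportional to the coprime positive weights
$$w_0 = q_j, \qquad w_1 = \cdots = w_s = q_jnm_j - r_j.$$
Let $M \cong \ZZ^s$ be the group of Laurent monomials of weight zero in these parameters. The residue map on the $s$-dimensional domain $k[M]$ has an image of transcendence degree $s$, so it is injective. Hence no cancellation occurs among monomials of equal weight, and the value of an element of $\O_{X,x}$ is that of the terms of lowest weight in its expansion. This means that $v$ is the monomial valuation with weights $w_0,\dots,w_s$, and that its residue field is the quotient field of $k[M]$.

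Choose a basis $\xi_0,\dots,\xi_s$ of the group of all Laurent monomials such that $\xi_0$ has weight one and $\xi_1,\dots,\xi_s$ is a basis of $M$. Then $d\xi_0 \wedge \cdots \wedge d\xi_s$ generates the canonical sheaf of $Y$ at the generic point of $G$. Therefore the form
$$\frac{du}{u} \wedge \frac{d\varphi_1}{\varphi_1} \wedge \cdots \wedge \frac{d\varphi_s}{\varphi_s} = \pm\frac{d\xi_0}{\xi_0} \wedge \cdots \wedge \frac{d\xi_s}{\xi_s}$$
has a simple pole along $G$. Up to a unit of $\O_{X,x}$ we have $\eta = u^{k_j}du \wedge d\varphi_1 \wedge \cdots \wedge d\varphi_s$. Using (\ref{congruence}) we obtain
$$\ord_G(\eta) = (k_j+1)q_j + s(q_jnm_j - r_j) - 1 = (b-s)r_j.$$
On the other hand, the coefficient of $G$ in $A$ is $q\delta_jq_j = qr_j$. This holds for every component $G$. So $E = A/q$ is an integral divisor, and $\Div_Y(\eta) = (b-s)E$.
\end{proof}

Veronese subrings of Gorenstein rings are rarely Gorenstein. To reach a standard graded ring we first adjust the $a$-invariant.

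\begin{Proposition} \label{standard}
Let $1 \le m \le d-1$. Assume that $B$ has an almost standard Gorenstein homogenization which satisfies $(R_m)$. Then $B$ has a standard graded Gorenstein homogenization which satisfies $(R_m)$, has $a$-invariant $1$, and is defined by a Gr\"obner basis of quadrics in suitable coordinates.
\end{Proposition}

\begin{proof}
Let $T$ be the given homogenization, and let $w, w_1, w_2,\dots$ be variables of degree one. Choose $q \ge 3$ such that $T[w]^{(q)}$ is standard graded. Then $T[w_1,\dots,w_r]^{(q)}$ is standard graded for every $r$. Indeed, let $h \in T$ be homogeneous and let $\mu$ be a monomial in the $w_i$ with $\deg(h\mu) = nq$. Then $hw^{\deg\mu}$ is a sum of products of $n$ elements $h_iw^{e_i}$ of degree $q$ with $\sum e_i = \deg\mu$, and we may split $\mu$ into factors of degrees $e_i$. It follows that every graded quotient of $T[w_1,\dots,w_r]$ has a standard graded $q$-th Veronese subring.

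Let $f \in T_q$ be general. Then $\Proj T/(f)$ is a general hyperplane section of $\Proj T^{(q)}$, so it satisfies $(R_m)$ by Bertini's theorem. Since $T/(f)$ is almost standard of dimension $d > m$, it also satisfies $(R_m)$. Put
$$T' = T[w]/(wt^{q-1} - f).$$
This is an almost standard Gorenstein ring of dimension $d+1$ with
$$a(T') = a(T) + q - 1.$$
The ring $T'/(t) = (T/(t,f))[w]$ has dimension $d$, so $t$ is a non-zerodivisor on $T'$. As $T'[t^{-1}] = T[t^{-1}]$, we see that $T'$ is a homogenization of $B$.

We claim that $T'$ satisfies $(R_m)$. Only primes containing $t$ have to be considered. Let $\qq \subset T[w]$ be the preimage of such a prime of height at most $m$, and put $\pp = \qq \cap T$. Then $\pp$ contains $f$ and has height at most $m+1$. So $(T/(f))_\pp$ is regular, and hence so is $(T[w]/(f))_\qq$. Therefore $T[w]_\qq$ is a regular local ring in which $f$ is a regular parameter. Since $wt^{q-1} \in \qq^2$, the element $wt^{q-1} - f$ is a regular parameter too. This proves the claim.

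We repeat this step $r$ times with the same $q$, where $r$ is large and $r \equiv a(T) \pmod q$. The result is a quotient $T''$ of $T[w_1,\dots,w_r]$ with
$$a(T'') = a(T) + r(q-1) = qb$$
for an integer $b \ge d+2$. Then $A = (T'')^{(q)}$ is a standard graded Gorenstein ring with $a(A) = b$, and $A^{(b)}$ is a standard graded Gorenstein homogenization with $a$-invariant $1$. It satisfies $(R_m)$ because $\Proj A^{(b)} = \Proj T''$.

Eisenbud, Reeves and Totaro \cite{ert} proved that if $A$ is the quotient of a polynomial ring over an infinite field by a homogeneous ideal $I$, then the defining ideal of $A^{(b)}$ has, in suitable coordinates, a Gr\"obner basis of degree at most $\max\{2,\lceil\reg(I)/b\rceil\}$. In our case $\reg(I) = a(A) + \dim A + 1 = b+d+2 \le 2b$.
\end{proof}

We can now prove the main result of the paper.

\begin{Theorem} \label{Gorenstein}
Let $B$ be a finitely generated domain over $k$ of dimension $d \ge 2$. Then $B$ has a standard graded homogenization $T$ which is normal and Gorenstein if and only if the following conditions hold:\par
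{\rm (i)} $B$ is normal and Cohen-Macaulay,\par
{\rm (ii)} $\omega_B \cong B$.\par
\noindent In this case $T$ can be chosen with $a(T) = 1$ and with a Gr\"obner basis of quadrics.
\end{Theorem}

\begin{proof}
We have already seen that the conditions are necessary. Assume that they hold. By Proposition \ref{canonical}, there is a completion $(X,D)$ of $U$ with canonical divisor $aD$. We carry out the construction in the proof of Theorem \ref{CM} for this completion. The curve $F$ lies in $X_{\reg}$ and is cut out by $d-1$ sections of $\O_X(eD)$, so that
$$\omega_F \cong \O_F\big((a+(d-1)e)D\big).$$
Hence $S$ is Gorenstein. By Theorem \ref{deformation}, $B$ has an almost standard normal Gorenstein homogenization. Now apply Proposition \ref{standard} with $m = 1$. The resulting ring is normal by Serre's criterion.
\end{proof}

\begin{Corollary} \label{birational}
Every variety of dimension $d \ge 2$ over $k$ has a model $Y \subset \PP^N$ such that the homogeneous coordinate ring of $Y$ is normal and Gorenstein, $\omega_Y \cong \O_Y(1)$, and the ideal of $Y$ has a Gr\"obner basis of quadrics.
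\end{Corollary}

\begin{proof}
Apply Theorem \ref{Gorenstein} to a smooth affine open subset with trivial canonical bundle, and take $Y = \Proj T$.
\end{proof}

The assumption $d \ge 2$ cannot be dropped, since a hyperelliptic curve has no canonical embedding. In terms of the algebras studied in \cite{che, ht}, the result reads as follows.

\begin{Corollary} \label{boundary}
Let $R$ be a standard graded domain over $k$ with $\dim R \ge 3$. Then there is a homogeneous ideal $I \subset R$, generated in a single degree $d(I)$, such that $k[(I^e)_{d(I)e}]$ is a normal Cohen-Macaulay ring for all $e \ge 1$, is Gorenstein for $e = 1$, and is the coordinate ring of a model of $\Proj R$.
\end{Corollary}

\begin{proof}
Let $Y \subset \PP^N$ be a model of $\Proj R$ as in Corollary \ref{birational}, with coordinate ring $T$. The birational map $\Proj R \dashrightarrow Y$ is given by forms of some degree $c$. Let $I$ be the ideal they generate. Then $d(I) = c$ and $k[(I^e)_{ce}] \cong T^{(e)}$.
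\end{proof}

For function fields in one variable, the next statement is the classical existence of normal integral bases of Dedekind and Weber.

\begin{Corollary} \label{split}
Let $K$ be a finitely generated field over $k$ of transcendence degree $d \ge 2$. Then there is an embedding $k(\PP^d) \subset K$ such that, for the normalization $\pi: Y \to \PP^d$ of $\PP^d$ in $K$, the sheaf $\pi_*\O_Y$ is a direct sum of line bundles.
\end{Corollary}

\begin{proof}
The coordinate ring of the model $Y$ of Corollary \ref{birational} is a graded free module over a Noether normalization generated by linear forms.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Singularities and embedding dimension of the models}

\noindent Throughout this section $k$ has characteristic zero. The models of Section 2 may be singular in codimension two, and they lie in projective spaces of large dimension. We shall see that neither feature can be avoided. We begin with the exact size of the singular locus.

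\begin{Theorem} \label{singular}
Let $X$ be a smooth projective variety of dimension $d$, and let $1 \le m \le d-1$. The following conditions are equivalent:\par
{\rm (i)} $X$ has an arithmetically Cohen-Macaulay model which satisfies $(R_m)$,\par
{\rm (ii)} $X$ has a model as in Corollary \ref{birational} which satisfies $(R_m)$,\par
{\rm (iii)} $H^i(X,\O_X) = 0$ for $0 < i < m$.
\end{Theorem}

\begin{proof}
Put $s = d-m$. It is clear that (ii) implies (i).

Let $Y$ be a model as in (i). Let $Y' \to Y$ be a projective resolution which is an isomorphism over $Y_{\reg}$, and let $L$ be the pull-back of $\O_Y(1)$. The intersection $F$ of $Y$ with $s$ general hyperplanes is arithmetically Cohen-Macaulay of dimension $m$, and it lies in $Y_{\reg}$. So we may view $F$ as a complete intersection of $s$ members of $|L|$ on $Y'$. Since $L$ is nef and big, the Kawamata-Viehweg vanishing theorem \cite[Theorem 4.3.1]{la} gives $H^j(Y',L^{-n}) = 0$ for $n > 0$ and $j < d$. By the Koszul resolution, the ideal sheaf of $F$ in $Y'$ has no cohomology in degrees at most $m$. Hence $H^i(Y',\O_{Y'})$ embeds into $H^i(F,\O_F)$, which is zero for $0 < i < m$. The groups $H^i(\O)$ are birational invariants of smooth projective varieties, so (iii) follows.

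Now assume (iii). Choose a canonical divisor $K$ on $X$ and an effective very ample divisor $H$ whose support contains that of $K$. Let $U = \Spec B$ be the complement of $H$. Put
$$Q_1 = \cdots = Q_{s-1} = H, \qquad Q_s = -K-(s-1)H.$$
For $J \subseteq \{1,\dots,s\}$ and $Q_J = \sum_{i \in J}Q_i$ we have
$$-Q_J = \left\{\begin{array}{ll} -|J|H & \text{if } s \notin J,\\ K+(s-|J|)H & \text{if } s \in J. \end{array}\right.$$
By Serre vanishing and Serre duality, there is a positive multiple $D$ of $H$ such that
\begin{equation} \label{Serre}
H^j(X,\O_X(nD-Q_J)) = 0 \quad \text{for } 0 < j < d,\ n \ne 0 \text{ and all } J.
\end{equation}
We use the completion $(X,D)$ of $U$. Put $P_i = Q_i + eD$, where $e$ is so large that $P_i$ is very ample and $P_i \ge (s+2)D$ for all $i$. General sections $f_1,\dots,f_s$ form an admissible sequence with $\dim F = m$. By (\ref{Serre}), each module $H^j_*(\O_X(-P_J))$ with $0 < j < d$ is concentrated in one degree, so it is annihilated by $t$. By Lemma \ref{conductor}, Theorem \ref{deformation} applies with $c = s+1$. It gives an almost standard homogenization $T$ which satisfies $(R_m)$. In view of Proposition \ref{standard}, it remains to show that $S$ is Gorenstein.

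Since $\sum Q_i = -K$, adjunction gives $\omega_F \cong \O_F(seD)$. So we only have to check (\ref{acm}). Let $0 < i < m$. By the Koszul resolution of $\O_F$, it suffices to show that $H^{i+|J|}_*(\O_X(-P_J)) = 0$ for all $J$. As $0 < i+|J| < d$, formula (\ref{Serre}) reduces this to
$$H^{i+|J|}(X,\O_X(-Q_J)) = 0.$$
For $J = \emptyset$ this is (iii). For $0 < |J| < s$ it is the Kodaira vanishing theorem. For $|J| = s$ the group is $H^{i+s}(X,\omega_X)$, which is dual to $H^{m-i}(X,\O_X) = 0$.
\end{proof}

\begin{Example} \label{abelian}
The proof that (i) implies (iii) is also valid for $m = d$. Hence, if $d \ge 2$ and $H^1(X,\O_X) \ne 0$, no arithmetically Cohen-Macaulay model of $X$ satisfies $(R_2)$. This applies to abelian varieties. So normality cannot be replaced by regularity in codimension two in Corollary \ref{birational}, in any dimension. At the other end, $X$ has an arithmetically Gorenstein model with isolated singularities if and only if $H^i(X,\O_X) = 0$ for $0 < i < d-1$.
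\end{Example}

We turn to the dimension of the ambient space. For a reduced closed subscheme $W$ of a projective space, let $h_W$ denote the Hilbert function of its homogeneous coordinate ring. We need an interpolation lemma. It is a special case of results of Chardin and Philippon \cite{cp}, and we include a short proof.

\begin{Lemma} \label{interpolation}
Let $\Gamma \subset \PP^n$ be a finite set of isolated points of the common zero set of a vector space of forms of degree $b \ge 1$. Then $h_\Gamma(j) = |\Gamma|$ for $j \ge n(b-1)$.
\end{Lemma}

\begin{proof}
We work in an affine chart containing $\Gamma$. The points of $\Gamma$ are isolated common zeros of $n$ general elements $F_1,\dots,F_n$ of the given space. Write
$$F_i(x) - F_i(y) = \sum_j \Theta_{ij}(x,y)(x_j - y_j), \qquad \deg\Theta_{ij} \le b-1,$$
and put $\Theta = \det(\Theta_{ij})$. Fix $p \in \Gamma$, and let $A_p$ be the artinian local ring of $k[y]/(F_1,\dots,F_n)$ at $p$. For $p' \in \Gamma$, Cramer's rule gives $(y_j - p'_j)\Theta(p',y) = 0$ in $A_p$ for all $j$. Hence $\Theta(p',y) = 0$ in $A_p$ if $p' \ne p$. On the other hand, $\Theta(p,y)$ is the determinant of a matrix expressing the $F_i$ in terms of the $y_j-p_j$, so it generates the socle of $A_p$ \cite[Corollary 2.3.10]{bh}. Let $\lambda: A_p \to k$ be a linear form which does not vanish on this element. Applying $\lambda$ to $\Theta(x,y)$ in the variables $y$, we get a polynomial in $x$ of degree at most $n(b-1)$ which vanishes on $\Gamma \setminus \{p\}$ but not at $p$.
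\end{proof}

\begin{Lemma} \label{component}
Let $W \subseteq \PP^N$ be an irreducible component of the common zero set of a vector space of forms of degree $2e$, $e \ge 1$. Put $m = \dim W$ and $\delta = \deg W$, and assume $m \ge 1$. Then\par
{\rm (i)} the geometric genus $g$ of a general one-dimensional linear section of $W$ satisfies $2g-2 < 4Ne\delta$,\par
{\rm (ii)} $\displaystyle h_W(e-1) \ge \frac{e\delta}{N(2N+1)^N}\binom{e+m-2}{m-1}$.
\end{Lemma}

\begin{proof}
Put $\rho = 2Ne$. Let $W = W_m \supset \cdots \supset W_0$ be successive general hyperplane sections. They are reduced, and they are irreducible except for $W_0$. The $\delta$ points of $W_0$ lie on no other component of the given zero set. So Lemma \ref{interpolation}, applied in the linear space which cuts out $W_0$, gives $h_{W_0}(j) = \delta$ for $j \ge \rho$. From $h_{W_i}(j) - h_{W_i}(j-1) \ge h_{W_{i-1}}(j)$ we obtain by induction
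\begin{equation} \label{lower}
h_{W_i}(\rho+j) \ge \delta\binom{j+i}{i} \quad \text{for } j \ge 0.
\end{equation}
For $i = 1$ and $j \gg 0$ this reads $\delta(\rho+j) + 1 - p_a(W_1) \ge \delta(j+1)$. Hence $g - 1 \le p_a(W_1) - 1 < \rho\delta$, which is (i).

The quotient $h_W(j)/\binom{j+N}{N}$ is a non-increasing function of $j$. To see this, consider the monomials outside an initial ideal of $W$, and count the pairs $(\mu,x_i)$, where $\mu$ is such a monomial of degree $j+1$, with multiplicity equal to the exponent of $x_i$ in $\mu$. Grouping the pairs by $\mu/x_i$ gives $(j+1)h_W(j+1) \le (j+N+1)h_W(j)$, as required. Together with (\ref{lower}) this yields
$$h_W(e-1) \ge h_W(\rho+e-1)\prod_{i=0}^{N-1}\frac{e+i}{\rho+e+i} \ge \frac{\delta}{(2N+1)^N}\binom{e+m-1}{m}.$$
Now (ii) follows from $\binom{e+m-1}{m} = \frac{e+m-1}{m}\binom{e+m-2}{m-1}$ and $m \le N$.
\end{proof}

The following theorem is proved by descent on the degree of the forms which define a rational map. For smooth plane curves, a statement of this kind is given in \cite[Remark 2.2]{clm}. We take from there the choice of the target curve and the observation that its quadratic equations make such a map extend.

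\begin{Theorem} \label{unbounded}
Let $N \ge 1$, and let $C \subset \PP^r$ be a smooth curve which is a complete intersection of $r-1$ quadrics, where $r \ge 4N^2(2N+1)^N + 3$. Then no projectively normal variety $Y \subseteq \PP^N$ admits a dominant rational map to $C$.
\end{Theorem}

\begin{proof}
Suppose that $\varphi: Y \dashrightarrow C$ is dominant. Let $I$ be the ideal of $Y$. Choose forms $G_0,\dots,G_r$ on $\PP^N$ which represent $\varphi$ and have the least possible degree $e$. Then $e \ge 1$. Let $W$ be an irreducible component of the zero set of $I_{2e}$ which contains $Y$, and put $m = \dim W$ and $\delta = \deg W$. Every form of degree at most $2e$ which vanishes on $Y$ vanishes on $W$. This applies to $Q(G_0,\dots,G_r)$ for each quadric $Q$ containing $C$. Hence the $G_i$ define a dominant morphism
$$\psi: W^\circ = W \setminus V(G_0,\dots,G_r) \longrightarrow C,$$
which agrees with $\varphi$ on $Y \cap W^\circ$.

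Let $\ell$ be a general linear form on $\PP^r$, and let $\Sigma$ be its zero divisor on $C$. Let $\Phi \subset W$ be the closure of $\psi^{-1}(\Sigma)$, with the reduced structure. It is non-empty of pure dimension $m-1$. A general one-dimensional linear section of $W$ meets $\Phi$ in $\deg\Phi$ points, all of which lie in $W^\circ$. Its normalization maps onto $C$ with some degree $\nu$, and $\deg\Phi \le \nu\deg C$. Since $\omega_C \cong \O_C(r-3)$, the Hurwitz formula and Lemma \ref{component}(i) give
$$(r-3)\deg\Phi \le \nu\deg\omega_C < 4Ne\delta.$$
By a theorem of Chardin \cite{ch}, a reduced projective scheme $\Phi$ of pure dimension $m-1$ satisfies $h_\Phi(j) \le \deg\Phi\cdot\binom{j+m-1}{m-1}$ for all $j \ge 0$. By the choice of $r$ and Lemma \ref{component}(ii) we get
$$h_\Phi(e-1) < \frac{e\delta}{N(2N+1)^N}\binom{e+m-2}{m-1} \le h_W(e-1).$$
So there is a form $G$ of degree $e-1$ which vanishes on $\Phi$ but not on $W$. It does not vanish on $Y$ either.

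Since $Y$ is normal, $\varphi$ is defined in codimension one, and $\varphi^*\Sigma$ is a Weil divisor on $Y$. It is reduced by generic smoothness. Only finitely many prime divisors of $Y$ are disjoint from $W^\circ$, and none of them occurs in $\varphi^*\Sigma$ because $\ell$ is general. Hence $\varphi^*\Sigma$ is contained in $\Phi$, and $G$ vanishes on it. Let $x_0,\dots,x_r$ be the coordinates of $\PP^r$. The poles of the rational functions $\varphi^*(x_i/\ell)$ are bounded by $\varphi^*\Sigma$. Therefore
$$G\cdot\varphi^*(x_i/\ell) \in H^0(Y,\O_Y(e-1)), \qquad i = 0,\dots,r.$$
As $Y$ is projectively normal, these sections are restrictions of forms of degree $e-1$. They represent $\varphi$, which contradicts the choice of $e$.
\end{proof}

\begin{Corollary} \label{no-bound}
For all positive integers $d$ and $N$ there is a smooth projective variety of dimension $d$ which has no projectively normal model in $\PP^N$. In particular, it is not birational to a normal complete intersection, or to any normal arithmetically Cohen-Macaulay variety, in $\PP^N$.
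\end{Corollary}

\begin{proof}
Take $C \times \PP^{d-1}$ with $C$ as in Theorem \ref{unbounded}. A normal arithmetically Cohen-Macaulay variety of positive dimension is projectively normal by Serre's criterion.
\end{proof}

\begin{Remark}
The variety in Corollary \ref{no-bound} depends on $N$. By Corollary \ref{birational}, this dependence is unavoidable for arithmetically Gorenstein models. We do not know whether it is unavoidable for complete intersections, that is, whether every variety of dimension at least two is birational to a normal complete intersection in a projective space of sufficiently large dimension.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
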